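\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemmaappendix}{Lemma}
\renewcommand{\thelemmaappendix}{A.\arabic{lemmaappendix}}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Asymptotic Properties of Particle Learning and the Storvik Filter in Non-Linear State-Space Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Storvik filter and particle learning approximate the posterior distribution of a static parameter online, by attaching a sufficient statistic to each particle. Resampling makes the particle paths coalesce, and it has long been disputed how the resulting error depends on the number $n$ of observations and the number $N$ of particles. We answer this question for strongly mixing, identifiable models. The Wasserstein error is at most $N^{-1/2+o(1)}$ in probability, uniformly in $n$, and the exponent is optimal. The total variation error is of exact order $\sqrt{n/N}$ until $n$ is comparable with $N$, so that $N/n\to\infty$ is necessary and sufficient for tracking the posterior up to time $n$. When $N$ is large and fixed, the algorithms turn, with high probability, into a biased EM recursion. Their output then concentrates within $O(1/N)$ of the correct parameter, but its covariance is determined by the complete-data information instead of the observed information.
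\end{abstract}

\section{Introduction}

A state-space model explains a time series by a hidden Markov chain. If the model contains an unknown static parameter and the observations arrive one at a time, one would like to update the posterior distribution of the parameter at a fixed cost per observation. Standard tools for this task are the filters of Storvik \cite{storvik} and Fearnhead \cite{fearnhead} and the particle learning algorithm of Carvalho, Johannes, Lopes and Polson \cite{carvalho}. In these methods, each particle carries a sufficient statistic of its own path, from which it draws a fresh parameter at every step.

The long-run accuracy of these methods is controversial. After repeated resampling, all particles share most of their past. The statistics never forget this past, so the usual stability theory of particle filters \cite{delmoral} does not apply. The difficulty was pointed out in \cite{andrieu} and is documented numerically in \cite{kantas}. In \cite{carvalho}, the accumulation of error is left to be assessed case by case. In the discussions collected in \cite{chopin}, it is argued that the number of particles has to grow exponentially with time, and the lack of formal results is identified as the source of the disagreement. An exact calculation in \cite[Section 5]{chopin}, for a toy example with constant weights and no parameter, gives linear growth instead. A time-uniform error bound has been proved for a different algorithm, the nested particle filter, under an assumption that the parameter posterior forgets its initial condition \cite{crisan}. We know of no earlier result that gives a time-uniform bound, or the sharp growth of the error, for the Storvik filter or particle learning.

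We obtain both for strongly mixing, identifiable models. The answer depends on the scale at which the error is measured. On the scale of the parameter space, errors do not accumulate: the approximation converges uniformly in time, at almost the Monte Carlo rate (Theorem \ref{thm1}). On the scale of the posterior, they do accumulate: the total variation error grows like $\sqrt{n/N}$ (Theorem \ref{thm2}). Thus the threshold for the number of particles is linear in time, not exponential. We also describe the output when $N$ is fixed and $n\to\infty$ (Theorem \ref{thm3}).

Our starting point is the analysis of recursive maximum likelihood by Tadi\'c and Doucet \cite{tadic}. They treat a system of $N$ particles as the noise of a stochastic approximation, control the centered quantities carried by the particles, and turn an $O(1/N)$ bias of the mean field into a bound on the estimation error. The algorithms studied here are Bayesian and have neither a step-size nor a single iterate. Nevertheless, their averaged statistics form a stochastic approximation with step-size $1/n$, whose mean field is the limiting EM map of \cite{cappe}. For fixed $N$, we follow the strategy of \cite{tadic}. The main new step is a stability argument that is uniform in $N$ and allows for the competition between particles with different statistics.

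Section \ref{sec2} describes the models and algorithms and states the results. Section \ref{sec3} contains an example in which the bias is explicit. The proofs occupy Sections \ref{sec4} -- \ref{sec6} and two appendices.

\section{Main Results}\label{sec2}

\subsection{State-Space Models and Bayesian Parameter Estimation}

Let ${\cal X}$ and ${\cal Y}$ be Borel spaces with probability measures $\mu$ and $\nu$. Let $\Theta\subset\mathbb{R}^d$ be a compact convex set with non-empty interior. Under parameter $\theta\in\Theta$, the hidden chain starts at a known point $x_0$ and has transition density $p_\theta(x'|x)$ with respect to $\mu$. An observation has density $q_\theta(y|x')$ with respect to $\nu$, given the current state $x'$. The algorithms require a sufficient statistic, so we suppose that
\begin{align}\label{expfam}
p_\theta(x'|x)q_\theta(y|x')=g(x,x',y)\exp\langle\psi(\theta),s(x,x',y)\rangle,
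\end{align}
where $\psi$ and $s$ take values in $\mathbb{R}^k$. A normalizing factor depending on $\theta$ is included by making one coordinate of $s$ constant. If $\pi_0$ is the prior density, then the density of $\theta$ given the states and observations up to time $n$ is $\Pi(\theta|S_n)$, where
\begin{align*}
S_n=\sum_{j=1}^n s(x_{j-1},x_j,Y_j),\qquad
\Pi(\theta|S)\propto\pi_0(\theta)e^{\langle\psi(\theta),S\rangle}.
\end{align*}

The observations $\{Y_n\}_{n\geq1}$ need not come from the model. We write $L_n(\theta)$ for the likelihood of $Y_{1:n}$. The marginal likelihood and the posterior density are
\begin{align*}
Z_n=\int L_n(\theta)\pi_0(\theta)d\theta,\qquad \pi_n(\theta)=L_n(\theta)\pi_0(\theta)/Z_n .
\end{align*}
The log-likelihood rate and the limiting smoothed statistic are
\begin{align*}
l(\theta)=\lim_{n\to\infty}\frac1nE\big(\log L_n(\theta)\big),\qquad
h(\theta)=\lim_{n\to\infty}\frac1nE\big(E_\theta(S_n|Y_{1:n})\big),
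\end{align*}
where $E_\theta$ refers to the model and $E$ to the law of the data. Both limits exist by Lemma \ref{lemF}. With $\theta_*$ denoting the maximizer of $l$, we put
\begin{align*}
s_*=h(\theta_*),\qquad J=-\nabla^2l(\theta_*),\qquad
I=-\nabla_\theta^2\langle\psi(\theta),s_*\rangle\big|_{\theta=\theta_*}.
\end{align*}
Thus $J$ is the observed information and $I$ is the complete-data information, both per observation. The missing information $I-J$ is positive semi-definite (see (\ref{missing})).

\subsection{Storvik Filter and Particle Learning}

Both algorithms start from $\hat X_{0,i}=x_0$ and $S_{0,i}=0$, $1\leq i\leq N$. At time $n$, each particle independently draws
\begin{align}\label{alg1}
\vartheta_{n,i}\sim\Pi(\theta|S_{n,i})d\theta,\qquad
U_{n,i}\sim p_{\vartheta_{n,i}}(x|\hat X_{n,i})\mu(dx).
\end{align}
It then receives a weight $w_{n,i}$ and an offspring distribution ${\cal K}_{n,i}$. In the Storvik filter, with the state transition as proposal,
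\begin{align*}
w_{n,i}=q_{\vartheta_{n,i}}(Y_{n+1}|U_{n,i}),\qquad {\cal K}_{n,i}=\delta_{U_{n,i}}.
\end{align*}
In particle learning, $U_{n,i}$ is not used, and the weight and the probability measure ${\cal K}_{n,i}$ are determined by
\begin{align*}
w_{n,i}\,{\cal K}_{n,i}(dx)=p_{\vartheta_{n,i}}(x|\hat X_{n,i})\,q_{\vartheta_{n,i}}(Y_{n+1}|x)\,\mu(dx).
\end{align*}
Finally, each new particle $i$ independently selects a parent $j$, with probability proportional to $w_{n,j}$, and sets
\begin{align}\label{alg2}
\hat X_{n+1,i}\sim{\cal K}_{n,j},\qquad
S_{n+1,i}=S_{n,j}+s(\hat X_{n,j},\hat X_{n+1,i},Y_{n+1}).
\end{align}
The estimates of the posterior density, its mean and the marginal likelihood are
\begin{align*}
\hat\pi_n(\theta)=\frac1N\sum_{i=1}^N\Pi(\theta|S_{n,i}),\qquad
\theta_n=\int\theta\,\hat\pi_n(\theta)d\theta,\qquad
\hat Z_n=\prod_{u=0}^{n-1}\Big(\frac1N\sum_{i=1}^Nw_{u,i}\Big).
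\end{align*}
All theorems below apply to both algorithms.

\begin{remark}
Given the statistics, the draws $\vartheta_{n,i}$ are independent. Hence the average of a bounded function over these draws differs from its integral under $\hat\pi_n$ by $O(N^{-1/2})$ in $L^2$, uniformly in $n$.
\end{remark}

\subsection{Convergence Results}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the $L^1$ (total variation) norm of a density, ${\cal W}$ for the Wasserstein distance of order one, and ${\cal N}(\theta,\Sigma)$ for the Gaussian density with mean $\theta$ and covariance $\Sigma$. Probabilities are taken over both the data and the algorithm.

\begin{assumption}\label{a1}
$Y_n$ is a fixed measurable function of $V_n$, where $\{V_n\}_{n\geq0}$ is a uniformly ergodic Markov chain.
\end{assumption}

\begin{assumption}\label{a2}
For some $\varepsilon\in(0,1)$, all values of $p_\theta(x'|x)$ and $q_\theta(y|x')$ lie in $[\varepsilon,1/\varepsilon]$.
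\end{assumption}

\begin{assumption}\label{a3}
The function $s$ is bounded, $\psi$ is $C^3$ on a neighborhood of $\Theta$, and $\pi_0$ is continuous and positive on $\Theta$.
\end{assumption}

\begin{assumption}\label{a4}
The maximizer $\theta_*$ of $l$ over $\Theta$ is unique and lies in the interior of $\Theta$, and $J$ is positive definite.
\end{assumption}

\begin{assumption}\label{a5}
$I\neq J$.
\end{assumption}

Assumption \ref{a2} is the strong mixing condition used in \cite{tadic}. It concerns the model with $\theta$ fixed, and it gives no forgetting for the statistics or the parameter. If the data come from the model, it implies Assumption \ref{a1}, with $V_n$ the pair of state and observation. Assumption \ref{a4} is an identifiability condition, and it excludes label switching. Assumption \ref{a5} says that the hidden states would add information about $\theta$. It is needed only for lower bounds.

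The first result is convergence uniformly in time.

\begin{theorem}\label{thm1}
Let Assumptions \ref{a1} -- \ref{a4} hold. Then, for every $a\in(0,1/2)$,
\begin{align*}
\lim_{N\to\infty}\ \sup_{n\geq1}\ P\big({\cal W}(\hat\pi_n,\pi_n)>N^{-a}\big)=0.
\end{align*}
\end{theorem}

The second result gives the total variation error. It also shows that no exponent above $1/2$ is possible in Theorem \ref{thm1}.

\begin{theorem}\label{thm2}
(i) Let Assumptions \ref{a1} -- \ref{a4} hold. Then, for every $\eta>0$, there is $C<\infty$ such that, for all $n,N\geq1$,
\begin{align*}
P\Big(\|\hat\pi_n-\pi_n\|+|\hat Z_n/Z_n-1|>C\sqrt{n/N}\Big)\leq\eta .
\end{align*}

(ii) Let Assumptions \ref{a1} -- \ref{a5} hold. Then there are $c,\delta\in(0,1)$ and $N_0$ with the following properties. If $N_0\leq n\leq cN$, then
\begin{align*}
P\Big(\|\hat\pi_n-\pi_n\|\geq c\sqrt{n/N}\ \text{ and }\ {\cal W}(\hat\pi_n,\pi_n)\geq c/\sqrt N\Big)\geq c .
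\end{align*}
For all $n,N\geq N_0$, at least one of the times $t=n$ and $t=n-\lfloor\delta\min\{n,N\}\rfloor$ satisfies
\begin{align*}
P\Big(\|\hat\pi_t-\pi_t\|\geq c\min\big\{1,\sqrt{n/N}\big\}\Big)\geq c .
\end{align*}
\end{theorem}

Since $\|\hat\pi_t-\pi_t\|\leq2$, the following is immediate.

\begin{corollary}
Let Assumptions \ref{a1} -- \ref{a5} hold, and let $N=N(n)\to\infty$. Then $\max_{t\leq n}E\|\hat\pi_t-\pi_t\|\to0$ if and only if $N/n\to\infty$.
\end{corollary}

The third result concerns a fixed number of particles.

\begin{theorem}\label{thm3}
Let Assumptions \ref{a1} -- \ref{a4} hold. Then there are a constant $C$, independent of $N$, and events $\Lambda_N$ with $\lim_{N\to\infty}P(\Lambda_N)=1$, such that, for all large $N$ and almost surely on $\Lambda_N$,
\begin{align*}
\limsup_{n\to\infty}|\theta_n-\theta_*|\leq\frac CN,\qquad
\limsup_{n\to\infty}\big\|\hat\pi_n-{\cal N}\big(\theta_n,(nI)^{-1}\big)\big\|\leq\frac CN .
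\end{align*}
\end{theorem}

The three theorems are proved in Section \ref{sec6}. The exact posterior is asymptotically Gaussian with covariance $(nJ)^{-1}$ (Lemma \ref{lemPost}). Theorem \ref{thm3} therefore says that the algorithms eventually report as little uncertainty as if the states had been observed. Increasing $N$ postpones this error but does not remove it.

\begin{remark}
The results have three limitations. Models that violate strong mixing, including the Poisson and Gaussian examples of \cite{chopin}, are not covered. Theorem \ref{thm1} does not reach the endpoint $a=1/2$. For $n>cN$, the lower bound in Theorem \ref{thm2} is proved at one of two nearby times, not at every time.
\end{remark}

\subsection{Outline of Proofs}

{\em Step 1:} The log-likelihood of a stretch of data is approximated, as a function of the natural parameter, by a multiple of one smooth convex function (Lemma \ref{lemF}). This controls the likelihood, the posterior and the deviations of the statistic.

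{\em Step 2:} For each $\theta$, the unnormalized estimate of $\pi_n(\theta)$ is the final value of a martingale. Its variance is governed by the ratio of the complete-data posterior density to the exact one. Both densities have height of order $n^{d/2}$, which gives the rate $\sqrt{n/N}$ without any forgetting (Lemma \ref{lemUpper}).

{\em Step 3:} At later times, the averaged statistics are confined to a small set around $s_*$. A particle on the edge of this set has no likelihood advantage over those inside it, and to leave it must also move against the EM drift. The expected weight of all escaping particles (Lemma \ref{lemEscape}) is therefore far below the weight of a single actual particle (Lemma \ref{lemNorm}). Hence no particle escapes (Lemma \ref{lemTrap}).

{\em Step 4:} If the approximation is accurate at some time, then most particles have conditional posteriors that are narrower than the exact one. Resampling such particles for $m$ steps creates an error of order $\sqrt{m/N}$. This gives the lower bounds.

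{\em Step 5:} For fixed $N$, the centered statistics are negligible. Their common part follows the EM recursion with a bias of order $1/N$ (Lemmas \ref{lemAvg} and \ref{lemBias}). Local contraction of the EM map then gives Theorem \ref{thm3}.

\section{Example}\label{sec3}

Representation (\ref{expfam}) and Assumption \ref{a2} hold for finite hidden Markov models whose transition and emission probabilities are bounded away from zero. The statistic then consists of transition and emission counts. We use a very simple model of this kind to show that the order $1/N$ of the error in $\theta_n$ is attained.

Let ${\cal X}={\cal Y}=\{0,1\}$ and $\Theta=[1/6,5/6]$, with $\mu$, $\nu$ and $\pi_0$ uniform. The states are independent and equal to one with probability $\theta$. An observation equals one with probability $2/3$ in state zero and $8/9$ in state one. The data are generated with $\theta_*=1/3$. We take $s=(x',1-x')$ and $\psi(\theta)=(\log\theta,\log(1-\theta))$. Up to a constant,
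\begin{align*}
l(\theta)=\tfrac{20}{27}\log b(\theta)+\tfrac7{27}\log(1-b(\theta)),\qquad b(\theta)=(6+2\theta)/9 .
\end{align*}
This formula defines a strictly concave function on $[0,1]$. Its third derivative has the sign of $20/b^3-7/(1-b)^3$, which is negative because $b/(1-b)\geq2$. We have $I=9/2$ and $J=9/35$, so all assumptions hold. For large $N$, the posterior of Theorem \ref{thm3} is too narrow by a factor close to $\sqrt{I/J}\approx4.2$.

Consider the Storvik filter with every $\vartheta_{n,i}$ replaced by a fixed $\theta$. If a fraction $u$ of the proposals equal one, then a resampled particle equals one with probability $u+u(1-u)l'(u)$, after averaging over the observation. This is the average of a posterior probability with prior $u$, so it increases with $u$. Different resampling steps are independent. Averaging over the binomial law of $Nu$ shows that each state on an ancestral line has mean
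\begin{align*}
h_N(\theta)=\theta+\Big(1-\frac1N\Big)\theta(1-\theta)\,E\,l'\Big(\frac{1+B}N\Big),\qquad B\sim{\rm Binomial}(N-2,\theta),
\end{align*}
and that $h_N$ is increasing.

Let $x=\limsup_n\theta_n$ for the actual filter. By (\ref{blocks}) below, $\theta_n-n^{-1}\sum_{u<n}h_N(\theta_u)\to0$ almost surely on $\Lambda_N$, so $x\leq h_N(x)$. Since $l'$ is concave, Jensen's inequality gives $l'\big((1+(N-2)x)/N\big)\geq0$, that is, $(1+(N-2)x)/N\leq1/3$. We obtain the following.

\begin{corollary}
For the Storvik filter in this model and all large $N$, almost surely on $\Lambda_N$,
\begin{align*}
\limsup_{n\to\infty}\theta_n\leq\theta_*-\frac1{3(N-2)} .
\end{align*}
\end{corollary}

\section{Results Related to Likelihood and Posterior Distributions}\label{sec4}

Assumptions \ref{a1} -- \ref{a4} hold from now on. The letters $c$ and $C$ denote positive constants that do not depend on $N$ or on time, and that may change from line to line. A family of random variables is called tight if it is bounded in probability uniformly in all its indices. We put $D(\theta)=l(\theta_*)-l(\theta)$.

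Let ${\cal B}\subset\mathbb{R}^k$ be a closed cube containing all points within distance one of $\psi(\Theta)$. For $\lambda\in{\cal B}$, $u\leq v$ and $x_u=x$, let
\begin{align*}
\ell_{u,v}(\lambda,x)=\log\int\prod_{j=u+1}^v g(x_{j-1},x_j,Y_j)\,e^{\langle\lambda,s(x_{j-1},x_j,Y_j)\rangle}\mu(dx_j).
\end{align*}
For $\lambda=\psi(\theta)$, the normalized integrand defines a law $P^{\theta,x}_{u,v}$ of the path $x_{u:v}$, with expectation $E^{\theta,x}_{u,v}$. We write $\Delta=\sum_{j=u+1}^vs(x_{j-1},x_j,Y_j)$ and
\begin{align*}
L_{u,v}(\theta,x)=\exp\ell_{u,v}(\psi(\theta),x),\qquad L^*_{u,v}=L_v(\theta_*)/L_u(\theta_*).
\end{align*}
The ratio $L_v(\theta)/L_u(\theta)$ is an average of $L_{u,v}(\theta,x)$ over $x$. Hence Assumption \ref{a2} gives
\begin{align}\label{mix}
\varepsilon^2\leq\frac{L_{u,v}(\theta,x)L_u(\theta)}{L_v(\theta)}\leq\varepsilon^{-2},\qquad
\varepsilon\leq L_{u,u+1}(\theta,x)\leq\varepsilon^{-1}.
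\end{align}
Thus a change of the initial state, or of an endpoint by one step, costs a bounded factor. We use this without further mention.

\begin{lemma}\label{lemF}
There are a smooth convex function $F$ on ${\cal B}$ and random variables $\Xi_{t,m}\geq1$ ($t\geq0$, $m\geq1$), each a function of $Y_{t+1:t+m}$, such that
\begin{align}\label{F1}
\|\ell_{u,v}(\cdot,x)-(v-u)F\|_{C^2({\cal B})}\leq\sqrt m\,\Xi_{t,m}
\end{align}
for all $t\leq u\leq v\leq t+m$ and $x\in{\cal X}$, and
\begin{align}\label{F2}
E\big(\exp(c\,\Xi_{t,m}^2)\,\big|\,V_{0:t}\big)\leq2 .
\end{align}
\end{lemma}

The proof, which does not use Assumption \ref{a4}, is in Appendix 2. We record several consequences. First, $l=F\circ\psi$ and $h=\nabla F\circ\psi$. Assumption \ref{a4} then gives $c|\theta-\theta_*|^2\leq D(\theta)\leq C|\theta-\theta_*|^2$. Let $\Psi$ and $\Gamma$ be the Jacobian matrices of $\psi$ and $h$ at $\theta_*$, and let $A=I^{-1}\Psi^T$. Differentiating $l$ twice gives the missing information identity (cf.\ \cite{dempster}):
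\begin{align}\label{missing}
I-J=\Psi^T\Gamma=\Psi^T\nabla^2F(\psi(\theta_*))\Psi\geq0,\qquad A\Gamma v=v-I^{-1}Jv\quad(v\in\mathbb{R}^d).
\end{align}

Second, for $t\leq u\leq v\leq t+m$, $\theta\in\Theta$ and $0\leq z\leq m$,
\begin{align}
&\Big|\log\frac{L_{u,v}(\theta,x)}{L_{u,v}(\theta_*,x)}+(v-u)D(\theta)\Big|\leq C\sqrt m\,\Xi_{t,m}|\theta-\theta_*|,\label{lik}\\
&P^{\theta,x}_{u,v}\big(|\Delta-(v-u)h(\theta)|>C\sqrt m\,\Xi_{t,m}+z\big)\leq Ce^{-c_0z^2/m},\label{chernoff}
\end{align}
where $c_0>0$ is a fixed constant. The first bound is immediate from (\ref{F1}). For the second, note that for $|w|\leq1$,
\begin{align*}
\log E^{\theta,x}_{u,v}e^{\langle w,\Delta\rangle}
=\ell_{u,v}(\psi(\theta)+w,x)-\ell_{u,v}(\psi(\theta),x)
\leq(v-u)\langle w,h(\theta)\rangle+Cm|w|^2+C\sqrt m\,\Xi_{t,m}|w|,
\end{align*}
and apply Chernoff's bound to each coordinate.

Third, for any constant $C$ and any deterministic times $t_j$, the sums
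\begin{align}\label{dyadic}
\sum_{j=0}^i2^{j-i}\exp\big(C\,\Xi_{t_j,2^j}^2\big),\qquad i\geq0,
\end{align}
are tight. Indeed, a small power of the sum is at most the sum of the powers, which has bounded expectation by (\ref{F2}).

\begin{lemma}\label{lemCond}
(i) If $n\geq1$ and $|S|\leq n\sup|s|$, then $\Pi(\theta|S)\leq Cn^{d/2}(1+\sqrt n|\theta-\theta_*|)^d$.

(ii) There is a closed ball ${\cal U}$ centered at $s_*$ such that, for $\sigma\in{\cal U}$, the function $\langle\psi(\cdot),\sigma\rangle$ has a unique maximizer $\bar\theta(\sigma)$. The map $\bar\theta$ is $C^2$, with value $\theta_*$ and Jacobian $A$ at $s_*$, and
\begin{align}\label{gauss}
\Pi(\theta|n\sigma)\leq Cn^{d/2}\exp\big(-cn|\theta-\bar\theta(\sigma)|^2\big).
\end{align}
Let $I(\sigma)$ be the negative Hessian at the maximizer. As $n\to\infty$, uniformly in $\sigma\in{\cal U}$, the mean of $\Pi(\cdot|n\sigma)$ is $\bar\theta(\sigma)+o(n^{-1/2})$, and $\|\Pi(\cdot|n\sigma)-{\cal N}(\bar\theta(\sigma),(nI(\sigma))^{-1})\|\to0$.
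\end{lemma}

\begin{proof}
(i) Choose $r>0$ so that $\Theta$ contains the ball of radius $2r$ around $\theta_*$. If $|\theta-\theta_*|\leq r$, restrict the normalizing integral to the ball of radius $r/\sqrt n$ around $\theta$ and apply Jensen's inequality. The linear term of $\langle\psi(\cdot),S\rangle$ averages to zero and the remainder is bounded, so $\Pi(\theta|S)\leq Cn^{d/2}$. For other $\theta$, restrict the integral to $\theta+(\Theta-\theta)/n$, where the exponent varies by a bounded amount. This gives $\Pi(\theta|S)\leq Cn^d$, which suffices.

(ii) Convexity of $F$ gives $\langle\psi(\theta)-\psi(\theta_*),s_*\rangle\leq-D(\theta)$. So at $\sigma=s_*$ the maximizer is unique, interior and non-degenerate. The implicit function theorem and compactness give the claims about $\bar\theta$, together with $\langle\psi(\theta)-\psi(\bar\theta(\sigma)),\sigma\rangle\leq-c|\theta-\bar\theta(\sigma)|^2$ for $\sigma$ near $s_*$. The rest follows by the substitution $\theta=\bar\theta(\sigma)+v/\sqrt n$, Taylor expansion and dominated convergence.
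\end{proof}

Let $\xi_n=\Xi_{0,2^j}$, where $j\geq0$ is the least integer with $2^j\geq n$.

\begin{lemma}\label{lemPost}
(i) $e^{-C\xi_n^2}e^{-5nD(\theta)/4}\leq n^{-d/2}\pi_n(\theta)\leq e^{C\xi_n^2}e^{-3nD(\theta)/4}$.

(ii) For $r\in(0,1]$, the posterior probability of $\{|S_n/n-s_*|>r\}$ is at most $\exp(C\xi_n^2-cnr^2)$.

(iii) With $\tilde\theta_n=\theta_*+(nJ)^{-1}\nabla\log L_n(\theta_*)$, we have $\|\pi_n-{\cal N}(\tilde\theta_n,(nJ)^{-1})\|\to0$ in probability.
\end{lemma}

\begin{proof}
(i) For $u=0$ and $v=n$, the right-hand side of (\ref{lik}) is at most $nD(\theta)/4+C\xi_n^2$. Integration gives $e^{-C\xi_n^2}\leq n^{d/2}Z_n/L_n(\theta_*)\leq e^{C\xi_n^2}$, and (i) follows.

(ii) Since $h$ is Lipschitz, (i) bounds the posterior probability of $\{|h(\theta)-s_*|>r/3\}$ as required. For the other $\theta$, use (\ref{chernoff}) with $z=nr/3$. This applies unless $C\sqrt n\,\xi_n>nr/3$, in which case the claimed bound exceeds one for a suitable $C$.

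(iii) By (\ref{F1}), $n^{-1/2}\nabla\log L_n(\theta_*)$ is tight and $\sup_\theta|n^{-1}\nabla^2\log L_n(\theta)-\nabla^2l(\theta)|\leq C\xi_n/\sqrt n$. Taylor expansion gives the Gaussian approximation where $\sqrt n|\theta-\theta_*|$ is bounded, and (i) controls the tails.
\end{proof}

\section{Results Related to the Particle System}\label{sec5}

Let ${\cal F}_t$ be generated by $V_{0:t}$ and by everything the algorithm samples up to and including $(\hat X_{t,i},S_{t,i})_{i\leq N}$. Given $V_{0:t}$, these samples are independent of the future of $V$, so (\ref{F2}) also holds given ${\cal F}_t$. We write $E_t$ and $P_t$ for conditioning on ${\cal F}_t$ and on the whole sequence $V$. Let ${\cal G}_u$ be generated by $V$, ${\cal F}_u$ and $(\vartheta_{u,i},U_{u,i})_{i\leq N}$. We put $\hat Z_{t,u}=\hat Z_u/\hat Z_t$.

Let $f(x,S)$ be bounded on the values attainable at time $n$. It may depend on the data. Define
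\begin{align}\label{Q}
Q_{u,n}f(x,S)=\int\Pi(\theta|S)L_{u,n}(\theta,x)\,E^{\theta,x}_{u,n}f(x_n,S+\Delta)\,d\theta,\qquad f_u=Q_{u,n}f .
\end{align}
Bayes' formula gives $f_u=Q_{u,u+1}f_{u+1}$. Put $f_{n,i}=f(\hat X_{n,i},S_{n,i})$ and, for $u<n$,
\begin{align}\label{fui}
f_{u,i}=w_{u,i}\int f_{u+1}\big(x,S_{u,i}+s(\hat X_{u,i},x,Y_{u+1})\big){\cal K}_{u,i}(dx).
\end{align}
Note that $\varepsilon\leq w_{u,i}\leq1/\varepsilon$. For a starting time $t$, we call
\begin{align*}
M_u=\frac{\hat Z_{t,u}}N\sum_{i=1}^Nf_{u,i},\qquad t\leq u\leq n,
\end{align*}
the martingale of $f$. Part (i) of the next lemma is the usual martingale property of unnormalized particle estimates \cite{delmoral}.

\begin{lemma}\label{lemMart}
(i) For $u>t$ and given ${\cal G}_{u-1}$, the variables $f_{u,i}$ are independent and identically distributed. Their mean $\bar f_u$ satisfies $\hat Z_{t,u}\bar f_u=M_{u-1}$. Thus $M$ is a martingale, and
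\begin{align}\label{unbiased}
E_t\Big(\frac{\hat Z_{t,n}}N\sum_if(\hat X_{n,i},S_{n,i})\Big)=\frac1N\sum_iQ_{t,n}f(\hat X_{t,i},S_{t,i}).
\end{align}

(ii) Suppose that $f\geq0$ and $f_{u,i}\leq b_u$, where $b_u$ depends only on the data. Let $\tau$ be the first time at which $M$ exceeds a constant $z$. Then, for $u>t$,
\begin{align*}
E_t\big(1_{\{\tau\geq u\}}\hat Z_{t,u}^2f_{u,i}^2\big)\leq z\,b_u\,E_t\hat Z_{t,u}.
\end{align*}
\end{lemma}

\begin{proof}
For either algorithm, the average of $f_{u,i}$ over the draws (\ref{alg1}) is $f_u(\hat X_{u,i},S_{u,i})$. By (\ref{alg2}), $\bar f_u=\sum_jf_{u-1,j}/\sum_jw_{u-1,j}$. Since $\hat Z_{t,u}$ is ${\cal G}_{u-1}$-measurable, (i) follows. For (ii), use $f_{u,i}^2\leq b_uf_{u,i}$, condition on ${\cal G}_{u-1}$, and note that $M_{u-1}\leq z$ on $\{\tau\geq u\}$.
\end{proof}

If $t=0$, all particles start at the same point. The lemma then also holds for $u=0$, with $M_{-1}=f_0(x_0,0)$ and ${\cal G}_{-1}=\sigma(V)$.

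\begin{lemma}\label{lemUpper}
Let
\begin{align*}
{\cal E}_n=\int\big(1+\sqrt n|\theta-\theta_*|\big)\Big|\frac{\hat Z_n}{Z_n}\hat\pi_n(\theta)-\pi_n(\theta)\Big|d\theta .
\end{align*}
The family $\sqrt{N/n}\,{\cal E}_n$, $n,N\geq1$, is tight.
\end{lemma}

\begin{proof}
Fix $\theta$, and take $t=0$ and $f(x,S)=\Pi(\theta|S)/(Z_n\pi_n(\theta))$. By Bayes' formula,
\begin{align*}
f_u(x,S)=\frac{\Pi(\theta|S)L_{u,n}(\theta,x)}{\pi_0(\theta)L_n(\theta)},\qquad
M_{-1}=1,\qquad M_n=\frac{\hat Z_n\hat\pi_n(\theta)}{Z_n\pi_n(\theta)} .
\end{align*}
For $1\leq u\leq n$ and attainable $S$, (\ref{mix}) and Lemmas \ref{lemCond}(i), \ref{lemPost}(i) give
\begin{align*}
Z_uf_u(x,S)\leq\frac{C\,\Pi(\theta|S)}{\pi_u(\theta)}
\leq Ce^{C\xi_u^2}\big(1+\sqrt n|\theta-\theta_*|\big)^de^{5nD(\theta)/4}.
\end{align*}
Let $\tau$ be the first time at which $M$ exceeds $2$, and let $\chi_n=n^{-1}\sum_{u=1}^ne^{C\xi_u^2}$. We have $E_0\hat Z_u=Z_u\leq Z_{u+1}/\varepsilon$. Hence (\ref{fui}) and Lemma \ref{lemMart} yield
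\begin{align*}
v:=E_0(M_{\tau\wedge n}-1)^2\leq\frac{Cn\chi_n}N\big(1+\sqrt n|\theta-\theta_*|\big)^de^{5nD(\theta)/4}.
\end{align*}
Also $P_0(\tau\leq n)\leq\min\{1,v\}\leq\sqrt v$. Since $M_n\geq0$ has mean one,
\begin{align*}
E_0|M_n-1|=2E_0(1-M_n)^+\leq2E_0|M_{\tau\wedge n}-1|+2P_0(\tau\leq n)\leq4\sqrt v .
\end{align*}
Multiply by $(1+\sqrt n|\theta-\theta_*|)\pi_n(\theta)$ and integrate, using Lemma \ref{lemPost}(i). The exponential factors combine to $e^{-nD(\theta)/8}$, so $E_0{\cal E}_n\leq Ce^{C\xi_n^2}\sqrt{\chi_n n/N}$. The variables $\chi_n$ are bounded by multiples of the sums (\ref{dyadic}). The lemma follows from Markov's inequality.
\end{proof}

We now turn to times beyond the range of Lemma \ref{lemUpper}. Fix $a\in(0,1/2)$, $b\in(2a,1)$ and $\beta\in(2a/b,1)$, and let $\gamma=\beta-2a/b$. Put
\begin{align*}
\rho=N^{-a},\qquad t_0=\lceil N^b\rceil,\qquad T=T(t)=\lceil t^\beta\rceil .
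\end{align*}
For $t\geq t_0$, we have
\begin{align}\label{scales}
T\rho^2\geq t^\gamma,\qquad T/t\leq2N^{-b(1-\beta)} .
\end{align}
In the next three lemmas, $N$ is large, and $o(\cdot)$ refers to $N\to\infty$, uniformly in $t\geq t_0$.

For $v\in\mathbb{R}^d$, let $|v|_J^2=v^TJv/2$. Put $\kappa_0=\sqrt{3/c_0}$ and $K=\kappa_0+\sup\{|\Gamma v|:|v|_J\leq1\}$, and define a norm on $\mathbb{R}^k$ by
\begin{align*}
|e|_*=\max\{|Ae|_J,\ |e|/K\}.
\end{align*}
Choose $\kappa_1\in(0,\kappa_0)$ and $c_1>0$ such that
\begin{align}\label{drift}
v^TJ(-I^{-1}Jv+Az)\leq-c_1\qquad\text{whenever }1/2\leq|v|_J\leq1,\ |z|\leq\kappa_1 .
\end{align}
Finally, let $\eta=\min\{c_0\kappa_1^2,1\}/9$. Given $t$, we say that a statistic $S$ has \emph{escaped} at time $u$ if
\begin{align*}
|S/u-s_*|_*>(1+\eta)\rho\quad(t<u<t+T),\qquad\text{or}\qquad |S/u-s_*|_*>\rho\quad(u=t+T).
\end{align*}
Let $1_u$ be the indicator of this condition.

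\begin{lemma}\label{lemEscape}
Let $t\geq t_0$, $|S/t-s_*|_*\leq\rho$ and $\Xi_{t,T}\leq\sqrt T\rho/\log N$. Then, for $t<u\leq t+T$ and all $x$,
\begin{align*}
Q_{t,u}1_u(x,S)\leq L^*_{t,u}\exp\big(-(1+6\eta)T\rho^2\big).
\end{align*}
\end{lemma}

\begin{proof}
Write $e=S/t-s_*$, $v=Ae$ and $\bar\theta=\bar\theta(S/t)$, so that $\bar\theta=\theta_*+v+o(\rho)$. We split the integral (\ref{Q}) according to the distance between $\theta$ and $\bar\theta$.

If $|\theta-\bar\theta|>\rho/\log N$, then $|\theta-\theta_*|\leq C|\theta-\bar\theta|\log N$. So (\ref{lik}) gives $L_{t,u}(\theta,x)\leq CL^*_{t,u}\exp(CT|\theta-\bar\theta|^2\log N)$. By (\ref{gauss}) and (\ref{scales}), this range contributes at most $CL^*_{t,u}\exp(-ct\rho^2/\log^2N)\leq L^*_{t,u}\exp(-3T\rho^2)$.

Now let $|\theta-\bar\theta|\leq\rho/\log N$. Then $D(\theta)=|v|_J^2+o(\rho^2)$ and $h(\theta)=s_*+\Gamma v+o(\rho)$. Put $\zeta=\Delta-(u-t)(s_*+\Gamma v)$. For each fixed $\kappa>0$, (\ref{lik}) and (\ref{chernoff}) give
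\begin{align}\label{cost}
L_{t,u}(\theta,x)P^{\theta,x}_{t,u}(|\zeta|>\kappa T\rho)
\leq L^*_{t,u}\exp\big(-(u-t)|v|_J^2-(c_0\kappa^2-o(1))T\rho^2\big).
\end{align}
The deviation of the averaged statistic at time $u$ is
\begin{align*}
e'=\frac{S+\Delta}u-s_*=\frac{te+(u-t)\Gamma v+\zeta}u .
\end{align*}
Suppose that $|\zeta|\leq\kappa_0T\rho$. Then $|e'-e|\leq CT\rho/t=o(\rho)$. If $u=t+T$, we also have $|e'|\leq K\rho$, by the choice of $K$. Hence there is no escape if $u<t+T$, or if $u=t+T$ and $|v|_J\leq(1-\eta)\rho$. In these cases, (\ref{cost}) with $\kappa=\kappa_0$ bounds the contribution by $L^*_{t,u}\exp(-(3-o(1))T\rho^2)$.

It remains to consider $u=t+T$ and $|v|_J>(1-\eta)\rho$. By (\ref{missing}),
\begin{align*}
Ae'=v+\frac Tu\big(-I^{-1}Jv+A\zeta/T\big).
\end{align*}
If $|\zeta|\leq\kappa_1T\rho$, then (\ref{drift}) gives $|Ae'|_J^2\leq|v|_J^2-(c_1-o(1))\rho^2T/u\leq\rho^2$, so again there is no escape. For $\kappa=\kappa_1$, the right-hand side of (\ref{cost}) is at most $L^*_{t,u}\exp(-(1+7\eta-o(1))T\rho^2)$, because $(1-\eta)^2+c_0\kappa_1^2\geq1+7\eta$. Adding the two ranges of $\theta$ proves the lemma.
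\end{proof}

Let ${\cal A}_t$ be the event that $|S_{t,i}/t-s_*|_*\leq\rho$ for all $i$. Let $\tau_t$ be the first time $u>t$ at which $|S_{u,i}/u-s_*|_*>(1+\eta)\rho$ for some $i$.

\begin{lemma}\label{lemNorm}
Let $p_t$ be the probability that ${\cal A}_t$ occurs and that
\begin{align}\label{norm}
\hat Z_{t,u}\geq L^*_{t,u}\exp\big(-(1+5\eta)T\rho^2\big)
\end{align}
fails for some $t<u\leq\min\{\tau_t,t+T\}$. Then $\sum_{t\geq t_0}p_t\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
We work on ${\cal A}_t$. Let $\omega\geq1$ be a constant to be chosen at the end; the constants $C$ do not depend on it. Cover $[t,t+T]$ by $q=\lceil T/m\rceil$ consecutive blocks of length $m=\lceil\omega/\rho^2\rceil$.

Consider a block $[v,v+m]$ with $v<\tau_t$, and suppose that $\Xi:=\Xi_{v,m}\leq(\log N)^{2/3}$. Fix $u\in(v,v+m]$, and let $M$ be the martingale of $f=1$ from time $v$ to time $u$. Thus $M_u=\hat Z_{v,u}$. If $v\leq j<u$ and $j\leq\tau_t$, then every statistic $S'$ at which (\ref{fui}) can evaluate $f_{j+1}$ is at most two steps from a particle alive before $\tau_t$. Therefore $|S'/(j+1)-s_*|_*\leq(1+\eta+o(1))\rho$.

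By (\ref{gauss}), $\Pi(\cdot|S')$ gives mass at least $1/2$ to a ball of radius $Ct^{-1/2}=o(\rho)$ on which $D\leq(1+4\eta)\rho^2$. This and (\ref{lik}) give the first of the bounds
\begin{align}\label{ratio}
\exp\big(-(1+4\eta)m\rho^2-C\sqrt\omega\,\Xi\big)\leq f_{j,i}/L^*_{j,u}\leq\exp\big(C\sqrt\omega\,\Xi\big).
\end{align}
For the second, integrate $\exp(C\sqrt m\,\Xi|\theta-\theta_*|)$ against (\ref{gauss}), using $m\Xi^2/t=o(1)$. The ratio of the two bounds is at most a deterministic number $R=N^{o(1)}$.

For $v<j\leq u$, let $X_j=(M_j/M_{j-1}-1)1_{\{\tau_t\geq j\}}$, and note that $X_u=0$. Given ${\cal G}_{j-1}$, the variable $X_j$ is an average of $N$ independent centered variables bounded by $R$. By the Hoeffding and Azuma inequalities, we have $\max_j|X_j|\leq m^{-1/2}$ and $\sum_jX_j\geq-1$, except with probability at most $(2m+1)\exp(-N/(2mR^2))$. Then $\prod_j(1+X_j)\geq e^{-2}$, since $\log(1+x)\geq x-x^2$ for $|x|\leq1/2$. Together with (\ref{ratio}) for $j=v$, this gives, when $u\leq\tau_t$,
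\begin{align}\label{good}
\hat Z_{v,u}\geq L^*_{v,u}\exp\big(-(1+4\eta)m\rho^2-C\sqrt\omega\,\Xi_{v,m}\big).
\end{align}

Call a block bad if $v<\tau_t$ and (\ref{good}) fails for some $v<u\leq\min\{\tau_t,v+m\}$. This event belongs to ${\cal F}_{v+m}$. Given ${\cal F}_v$, its probability is at most
\begin{align*}
p=2\exp\big(-c(\log N)^{4/3}\big)+m(2m+1)\exp\big(-N/(2mR^2)\big).
\end{align*}
Since $m\leq2\omega N^{2a}$ and $2a<1$, the number $p$ decays faster than every power of $N$. In any block, we have the crude bound $\hat Z_{v,u}\geq\varepsilon^{2m}L^*_{v,u}$.

The probability of at least $r$ bad blocks is at most $\binom qrp^r\leq(eqp/r)^r$. Hence there are fewer than $q/m$ bad blocks, except with probability $(emp)^{\lceil q/m\rceil}$. By (\ref{F2}) and Chernoff's bound, the sum of $\Xi_{v,m}$ over the blocks is at most $Cq$, except with probability $e^{-q}$. Outside these two events, multiplying over the blocks gives, for all $u\leq\min\{\tau_t,t+T\}$,
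\begin{align*}
\log\frac{L^*_{t,u}}{\hat Z_{t,u}}\leq q\big((1+4\eta)m\rho^2+C\sqrt\omega\big)
\leq(1+o(1))\Big(1+4\eta+\frac C{\sqrt\omega}\Big)T\rho^2 .
\end{align*}
For a sufficiently large $\omega$, this implies (\ref{norm}).

Finally, $q\geq t^\gamma/(2\omega)$ and $m\leq N$. So at most $(2\omega rN)^{1/\gamma}$ values of $t$ have $\lceil q/m\rceil=r$, and
\begin{align*}
\sum_{t\geq t_0}p_t\leq\sum_{t\geq t_0}e^{-t^\gamma/(2\omega)}+\sum_{r\geq1}(2\omega rN)^{1/\gamma}(eNp)^r\longrightarrow0 .
\end{align*}
\end{proof}

\begin{lemma}\label{lemTrap}
Let $\Lambda_N(a)$ be the event that $|S_{n,i}/n-s_*|_*\leq2N^{-a}$ for all $n\geq t_0$ and all $i$. Then $P(\Lambda_N(a))\to1$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $\phi_n(r)$ be the fraction of particles with $|S_{n,i}/n-s_*|>r$. By (\ref{unbiased}) and Lemma \ref{lemPost}(ii),
\begin{align}\label{fraction}
E_0\big(\phi_n(r)\hat Z_n/Z_n\big)\leq\exp(C\xi_n^2-cnr^2),\qquad 0<r\leq1 .
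\end{align}
By Lemma \ref{lemUpper}, $P(\hat Z_n<Z_n/2)\to0$ uniformly in $n\leq t_0$. If ${\cal A}_{t_0}$ fails, then $\phi_{t_0}(c\rho)\geq1/N$. Since $t_0\rho^2\geq N^{b-2a}$, it follows that $P({\cal A}_{t_0})\to1$.

Now let $t\geq t_0$, and suppose that ${\cal A}_t$ occurs but some particle escapes during $(t,t+T]$. Then some particle has escaped at time $u=\min\{\tau_t,t+T\}$. Outside the exceptional event of Lemma \ref{lemNorm}, this implies
\begin{align*}
\frac{\hat Z_{t,u}}N\sum_i1_u(S_{u,i})\geq\frac{L^*_{t,u}}N\exp\big(-(1+5\eta)T\rho^2\big).
\end{align*}
Suppose also that $\Xi_{t,T}\leq\sqrt T\rho/\log N$. For each deterministic $u$, the last inequality then has $P_t$-probability at most $N\exp(-\eta T\rho^2)$, by (\ref{unbiased}), Lemma \ref{lemEscape} and Markov's inequality. The probability of ${\cal A}_t$ followed by an escape is therefore at most
\begin{align*}
p_t+2\exp(-cT\rho^2/\log^2N)+TN\exp(-\eta T\rho^2).
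\end{align*}
By (\ref{scales}) and $N\leq t^{1/b}$, the sum of these bounds over all $t\geq t_0$ tends to zero. If no particle escapes, then ${\cal A}_{t+T}$ occurs. Induction along the times $t_{j+1}=t_j+T(t_j)$ completes the proof.
\end{proof}

In the last lemma, $N$ is large but fixed, and $o(\cdot)$ refers to time tending to infinity. We put $\Lambda_N=\Lambda_N(1/4)$ and $\sigma_n=S_{n,1}/n$. When $\sigma_n\in{\cal U}$, we write $\bar\theta_n=\bar\theta(\sigma_n)$.

\begin{lemma}\label{lemAvg}
(i) Almost surely, $d_n:=\max_{i,j}|S_{n,i}-S_{n,j}|=O(\log n)$.

(ii) Almost surely on $\Lambda_N$,
\begin{align*}
\limsup_{n\to\infty}\Big|\sigma_n-\frac1n\sum_{u=t_0}^{n-1}h(\bar\theta_u)\Big|\leq\frac CN .
\end{align*}
\end{lemma}

\begin{proof}
(i) In one step, $d_n$ grows by at most $2\sup|s|$. It is reset to at most $2\sup|s|$ whenever all particles select the same parent, which has conditional probability at least $(\varepsilon^2/N)^N$. The Borel--Cantelli lemma gives (i).

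(ii) Let $v_0=t_0$, $m_j=\lceil v_j^{1/4}\rceil$ and $v_{j+1}=v_j+m_j$. Let $\Delta_j$ be the sum of $s$ over the block $(v_j,v_{j+1}]$ along the ancestral line of the first particle at time $v_{j+1}$. Then
\begin{align}\label{increment}
|S_{v_{j+1},1}-S_{v_j,1}-\Delta_j|\leq d_{v_j}.
\end{align}
Let ${\cal C}_j\in{\cal F}_{v_j}$ be the event that $d_{v_j}\leq m_j$ and $|\sigma_{v_j}-s_*|_*\leq2N^{-1/4}$. Almost surely on $\Lambda_N$, it occurs for all large $j$.

On ${\cal C}_j$, compare the algorithm during block $j$ with the frozen algorithm, which starts from the same states and uses $\bar\theta_{v_j}$ in place of every $\vartheta_{u,i}$. During the block, all averaged statistics stay within $Cm_j/v_j$ of $\sigma_{v_j}$. For large $j$, (\ref{gauss}) then bounds the conditional mean of $|\vartheta_{u,i}-\bar\theta_{v_j}|$ by $Cv_j^{-1/2}$. By (\ref{expfam}), $p_\theta q_\theta$ is uniformly Lipschitz in $\theta$. So are its integral $p_\theta$ over $y$ and the quotient $q_\theta$. A step-by-step maximal coupling therefore makes all states and parent indices of the two algorithms agree throughout the block, except with probability $O(m_jv_j^{-1/2})=o(1)$.

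Let $H_j$ be the conditional mean, given ${\cal F}_{v_j}$, of the frozen counterpart of $\Delta_j$. The coupling shows that $E(\Delta_j|{\cal F}_{v_j})=H_j+o(m_j)$ on ${\cal C}_j$. We have $|\Delta_j|\leq Cm_j$ and $\sum_jm_j^2/v_j^2<\infty$. Hence the strong law for martingales, (\ref{increment}) and (i) give
\begin{align}\label{blocks}
S_{v_j,1}=\sum_{i<j}H_i1_{{\cal C}_i}+o(v_j)\qquad\text{almost surely on }\Lambda_N .
\end{align}

To evaluate $H_j$, write $v=v_j$, $m=m_j$ and $\theta=\bar\theta_v$, and condition on the data and ${\cal F}_v$. Frozen particle learning is the system of Lemma \ref{lemBias} with kernels $p_\theta(x'|x)q_\theta(Y_u|x')$, $v<u\leq v+m$. The corresponding path law is a mixture over $x$ of the laws $P^{\theta,x}_{v,v+m}$.

For the frozen Storvik filter, condition also on $(U_{v,i})_i$, and take the proposals $(U_{u,i})_i$, $v\leq u\leq v+m$, as the generations. The kernels are $q_\theta(Y_u|x)p_\theta(x'|x)$. The ancestors of $U_{v+m,1}$ are the states on the required line at times $v+1,\dots,v+m$. For these states, the path law is a mixture of the laws $P^{\theta,x}_{v+1,v+m}$, and the omitted first term of the sum is bounded.

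In both cases, we use $E^{\theta,x}_{u,v+m}\Delta=\nabla_\lambda\ell_{u,v+m}(\psi(\theta),x)$. Lemmas \ref{lemBias} and \ref{lemF} then give
\begin{align*}
|H_j-m_jh(\bar\theta_{v_j})|\leq C\big(m_j/N+\sqrt{m_j}\big),
\end{align*}
with $C$ independent of $N$. Since $\sigma_u$ and $\bar\theta_u$ vary by $o(1)$ within a block, (ii) follows from (\ref{blocks}).
\end{proof}

\section{Proof of Main Results}\label{sec6}

\begin{proof}[\rm\bf Proof of Theorem \ref{thm1}]
Choose $a'\in(a,1/2)$, and let $t_0$ correspond to $a'$. We have $|\hat Z_n/Z_n-1|\leq{\cal E}_n$. Hence, on $\{{\cal E}_n\leq1/2\}$,
\begin{align*}
{\cal W}(\hat\pi_n,\pi_n)\leq\int|\theta-\theta_*|\,|\hat\pi_n-\pi_n|\,d\theta
\leq\frac{2{\cal E}_n}{\sqrt n}\Big(1+\sqrt n\int|\theta-\theta_*|\pi_n\,d\theta\Big).
\end{align*}
By Lemmas \ref{lemPost}(i) and \ref{lemUpper}, the right-hand side is $N^{-1/2}$ times a tight variable. Moreover, $P({\cal E}_n>1/2)\to0$ uniformly in $n\leq t_0$. This settles $n\leq t_0$.

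For $n\geq t_0$, we have $n^{-1/2}\leq N^{-a'}$. On $\Lambda_N(a')$, Lemmas \ref{lemCond}(ii) and \ref{lemPost}(i) give
\begin{align*}
{\cal W}(\hat\pi_n,\pi_n)\leq\int|\theta-\theta_*|(\hat\pi_n+\pi_n)\,d\theta\leq Ce^{C\xi_n^2}N^{-a'}.
\end{align*}
Lemma \ref{lemTrap} and the tightness of $\xi_n$ complete the proof.
\end{proof}

\begin{proof}[\rm\bf Proof of Theorem \ref{thm2}]
(i) We have $|\hat Z_n/Z_n-1|\leq{\cal E}_n$ and $\|\hat\pi_n-\pi_n\|\leq2{\cal E}_n$. So (i) follows from Lemma \ref{lemUpper}.

(ii) By (\ref{missing}) and Assumption \ref{a5}, there is $\alpha\in\mathbb{R}^d$ with
\begin{align*}
4b_0:=\exp(-\alpha^TI^{-1}\alpha/2)-\exp(-\alpha^TJ^{-1}\alpha/2)>0 .
\end{align*}
Let $\varphi(\theta)=\exp({\rm i}\sqrt n\langle\alpha,\theta\rangle)$, and denote its integrals by $\pi_n(\varphi)$, $\hat\pi_n(\varphi)$ and $\Pi(\varphi|S)$. Put $m=\lfloor\delta\min\{n,N\}\rfloor$ and $t=n-m$, where $\delta\leq1/2$. We choose constants $r$, $R$, $\delta$ and $N_0$, in this order, and show that for $n,N\geq N_0$,
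\begin{align}\label{lower}
P\Big(|\hat\pi_n(\varphi)-\pi_n(\varphi)|\geq c\sqrt{m/N}\Big)\geq c\Big(P\big(\|\hat\pi_t-\pi_t\|\leq\tfrac18\big)-\tfrac14\Big).
\end{align}
This implies (ii). Indeed, $|\varphi|=1$ and $\varphi$ has Lipschitz constant $|\alpha|\sqrt n$. If $n/N$ is small enough, then (i) shows that the probability on the right is at least $1/2$, which gives the first claim. In general, either this probability is at least $1/2$ and the second claim holds at time $n$, or the second claim holds at time $n-m$.

{\em The configuration at time $t$.}
By Lemma \ref{lemCond}(ii), we can choose $r\in(0,1)$, smaller than the radius of ${\cal U}$, such that $|S/t-s_*|\leq r$ implies
\begin{align}\label{modulus}
|\Pi(\varphi|S)|\geq\exp(-\alpha^TI^{-1}\alpha/2)-b_0
\end{align}
for all small $\delta$ and large $n$. Call a particle $(x,S)$ at time $t$ regular if $|S/t-s_*|\leq r$ and $|\bar\theta(S/t)-\theta_*|\leq R/\sqrt n$. Put $G_{u,v}=\sup_\theta L_{u,v}(\theta,x_0)/L^*_{u,v}$. Let ${\cal A}$ be the event that at least half of the particles are regular and that
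\begin{align}\label{dataA}
|\pi_n(\varphi)|\leq\exp(-\alpha^TJ^{-1}\alpha/2)+b_0,\qquad \Xi_{t,m}\leq R,\qquad \sum_{u=t}^nG_{t,u}G_{u,n}\leq Rm .
\end{align}

The first condition in (\ref{dataA}) holds with probability tending to one, by Lemma \ref{lemPost}(iii). By (\ref{lik}), $G_{t,u}\leq\exp(C\Xi_{t,2^j}^2)$ if $2^{j-1}<u-t\leq2^j$, and $G_{u,n}\leq\exp(C\Xi_{n-2^j,2^j}^2)$ if $2^{j-1}<n-u\leq2^j$. The Cauchy--Schwarz inequality and (\ref{dyadic}) show that $m^{-1}\sum_uG_{t,u}G_{u,n}$ is tight. So is $\Xi_{t,m}$.

Next, $\phi_t(r)\to0$ in probability as $\min\{n,N\}\to\infty$. This follows from Lemma \ref{lemTrap}, with $a=1/4$, when $t\geq t_0$, and from (\ref{fraction}) and Lemma \ref{lemUpper} when $t<t_0$. Let $O$ be the ball of radius $R/(2\sqrt n)$ around $\theta_*$. For large $R$, Lemma \ref{lemPost}(i) gives $\pi_t(O)\geq7/8$ with probability close to one. Also, by (\ref{gauss}), a non-regular particle with $|S/t-s_*|\leq r$ has $\Pi(O|S)\leq1/8$. If in addition $\phi_t(r)\leq1/8$ and $\|\hat\pi_t-\pi_t\|\leq1/8$, then $\hat\pi_t(O)\geq3/4$, and at least half of the particles are regular. We can therefore fix $R$, independently of $\delta$, so that for large $n$ and $N$,
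\begin{align}\label{probA}
P({\cal A})\geq P\big(\|\hat\pi_t-\pi_t\|\leq\tfrac18\big)-\tfrac14 .
\end{align}

From now on we work on ${\cal A}$ under $P_t$. Constants may depend on $R$, but not on $\delta$. Let
\begin{align*}
f(x,S)=\frac{\Pi(\varphi|S)-\pi_n(\varphi)}{L^*_{t,n}},\qquad\text{so that}\qquad
f_t(x,S)=\int\big(\varphi(\theta)-\pi_n(\varphi)\big)\frac{L_{t,n}(\theta,x)}{L^*_{t,n}}\Pi(\theta|S)d\theta .
\end{align*}
For a regular particle, (\ref{lik}), (\ref{gauss}) and $m\leq\delta n$ give
\begin{align*}
\int\Big|\frac{L_{t,n}(\theta,x)}{L_{t,n}(\theta_*,x)}-1\Big|\Pi(\theta|S)d\theta\leq C\sqrt\delta .
\end{align*}
By (\ref{modulus}) and (\ref{dataA}), we also have $|\Pi(\varphi|S)-\pi_n(\varphi)|\geq2b_0$. Hence $|f_t(x,S)|\geq b_0\varepsilon^2$ for small $\delta$, and
\begin{align}\label{spread}
\frac1N\sum_i|f_t(\hat X_{t,i},S_{t,i})|\geq b_1:=b_0\varepsilon^2/2 .
\end{align}

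{\em Second moments.}
Let $M$ and $M'$ be the martingales, from time $t$ to time $n$, of $f$ and of the constant $f'=1/L^*_{t,n}$. We have
\begin{align*}
|f_{u,i}|\leq2f'_{u,i}\leq CG_{u,n}/L^*_{t,u},\qquad E_t\hat Z_{t,u}\leq CG_{t,u}L^*_{t,u}.
\end{align*}
Since $G_{t,n}\leq\exp(C\Xi_{t,m}^2)$, there is a constant $C_1$ with $f'_{t,i}\leq C_1$, and so $M'_t\leq C_1$. Let $\tau$ be the first time at which $M'$ exceeds $C_1+1$. For $t<u\leq n$, put
\begin{align*}
d_{u,i}=1_{\{\tau\geq u\}}\hat Z_{t,u}(f_{u,i}-\bar f_u)/N,\qquad \Sigma^2=\sum_{u,i}|d_{u,i}|^2 .
\end{align*}
In lexicographic order, the $d_{u,i}$ are martingale differences with sum $M_{\tau\wedge n}-M_t$. Lemma \ref{lemMart}(ii) and (\ref{dataA}) give
\begin{align}\label{second}
E_t\Sigma^2\leq Cm/N,\qquad E_t(M'_{\tau\wedge n}-M'_t)^2\leq Cm/N .
\end{align}
On $\{\tau\leq n\}$, we have $1\leq M'_\tau\leq(C_1+1)(M'_\tau-M'_t)^2$. Consequently,
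\begin{align}\label{stop}
P_t(\tau\leq n)\leq E_t\big(M'_\tau1_{\{\tau\leq n\}}\big)\leq C\delta .
\end{align}

{\em First moments.}
Let $z=E_t|M_{\tau\wedge n}|$. We claim that $z\geq c\sqrt{m/N}$. This is clear if $z\geq b_1/4$, so assume the contrary. By Jensen's inequality, (\ref{unbiased}), the bound $Q_{t,u}|f_u|\geq|f_t|$ and (\ref{spread}), we have $E_t(\hat Z_{t,u}|f_{u,i}|)\geq b_1$. Therefore, for small $\delta$,
\begin{align*}
NE_t|d_{u,i}|\geq b_1-2E_t\big(M'_{u-1}1_{\{\tau<u\}}\big)-E_t\big(|M_{u-1}|1_{\{\tau\geq u\}}\big)
\geq b_1-C\delta-z\geq b_1/2 .
\end{align*}
Here we used optional stopping and (\ref{stop}). Since $\Sigma\geq(mN)^{-1/2}\sum_{u,i}|d_{u,i}|$, it follows that $E_t\Sigma\geq(b_1/2)\sqrt{m/N}$. By (\ref{second}) and the Paley--Zygmund inequality, $P_t(\Sigma\geq(b_1/4)\sqrt{m/N})\geq c$.

Burkholder's weak-type inequality \cite{burkholder} states that the square function of a finite real martingale exceeds $y>0$ with probability at most $3/y$ times the $L^1$ norm of the final value. Applying it to the real and imaginary parts proves the claim.

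{\em Conclusion.}
The variable $M_t$ is an average of $N$ independent bounded terms, and $|E_tM_t|\leq z$. Thus
\begin{align*}
E_t|M_{\tau\wedge n}|^2\leq z^2+C/N+E_t\Sigma^2\leq Cz^2 .
\end{align*}
A second use of the Paley--Zygmund inequality gives $P_t(|M_{\tau\wedge n}|\geq z/2)\geq c$, with $c$ independent of $\delta$. By (\ref{stop}), we can fix $\delta$ so small that this event and $\{\tau>n\}$ occur together with probability at least $c/2$. When they do,
\begin{align*}
|\hat\pi_n(\varphi)-\pi_n(\varphi)|=\frac{|M_n|}{M'_n}\geq\frac z{2(C_1+1)}\geq c\sqrt{m/N}.
\end{align*}
Together with (\ref{probA}), this proves (\ref{lower}).
\end{proof}

\begin{proof}[\rm\bf Proof of Theorem \ref{thm3}]
We work on $\Lambda_N$, whose probability tends to one by Lemma \ref{lemTrap}. Let $x=\limsup_n|\bar\theta_n-\theta_*|_J$ and $y=\limsup_n|\sigma_n-s_*|$. Both are at most $CN^{-1/4}$.

By (\ref{missing}), $A\Gamma$ is self-adjoint for the inner product defined by $J$, and its eigenvalues lie in $[0,1)$. Its operator norm $\kappa$ for $|\cdot|_J$ is therefore less than one. Expanding $\bar\theta$ at $s_*$ and $h$ at $\theta_*$, we obtain from Lemma \ref{lemAvg}(ii)
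\begin{align*}
y\leq Cx+C/N,\qquad x\leq\kappa x+C(x^2+y^2)+C/N .
\end{align*}
For large $N$, the quadratic terms can be absorbed, which gives $x+y\leq C/N$.

By Lemma \ref{lemAvg}(i), $S_{n,i}/n=\sigma_n+O(n^{-1}\log n)$ for every $i$. Lemma \ref{lemCond}(ii) then gives $\theta_n=\bar\theta_n+o(n^{-1/2})$ and $\|\hat\pi_n-{\cal N}(\theta_n,(nI(\sigma_n))^{-1})\|\to0$. The map $I(\cdot)$ is Lipschitz and $I(s_*)=I$. Hence replacing $I(\sigma_n)$ by $I$ changes the Gaussian density by at most $C|\sigma_n-s_*|$ in $L^1$. Both assertions follow.
\end{proof}

\section*{Appendix 1}

This appendix bounds the bias of an ancestral line when the parameter is frozen. The backward representation and the order $1/N$ are due to Del Moral, Doucet and Singh \cite{backward}. The backward matrices below are also those whose products are controlled in \cite{tadic}. We include a short proof of the form that we need.

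We use Dobrushin's bound: a Markov kernel that dominates $c$ times a fixed probability measure reduces the oscillation of a function by a factor of at least $1-c$.

Let $k_1,\dots,k_m$ be kernels on ${\cal X}$ with $c\leq k_j(x,x')\leq C$. Put $\beta_m=1$ and $\beta_{j-1}(x)=\int k_j(x,x')\beta_j(x')\mu(dx')$. Then $\beta_j(x)\leq C\beta_j(x')$ for all $x,x'$. Under any path law proportional to $\zeta(dx_0)\prod_jk_j(x_{j-1},x_j)\mu(dx_j)$, the path is a Markov chain with transition densities
\begin{align}\label{forward}
k_j(x,x')\beta_j(x')/\beta_{j-1}(x)\geq c .
\end{align}

Let $z_{0,1},\dots,z_{0,N}$ be given points, and let $\mathbb{Q}$ be the path law for which $\zeta$ is their empirical measure. At step $j$, each particle $i$ independently draws a parent index $p$ and a position $z_{j,i}=x$ from the law proportional to $k_j(z_{j-1,p},x)\mu(dx)$. Let $\tilde z_0,\dots,\tilde z_m$ be the ancestral line of $z_{m,1}$.

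\begin{lemmaappendix}\label{lemBias}
For $1\leq t\leq m$ and $|f|\leq1$,
\begin{align*}
\big|Ef(\tilde z_{t-1},\tilde z_t)-E_{\mathbb{Q}}f(x_{t-1},x_t)\big|\leq C/N,
\end{align*}
where $C$ depends only on the bounds on the kernels.
\end{lemmaappendix}

\begin{proof}
Let $B_j(x,p)=k_j(z_{j-1,p},x)/\sum_{p'}k_j(z_{j-1,p'},x)$, so that $B_j(x,p)\geq c/N$. Given all positions, the parent indices are independent, and that of particle $i$ at step $j$ has law $B_j(z_{j,i},\cdot)$. For $j<t$, let $T_j(x)$ be the expectation of $f(x_{t-1},x_t)$ under the chain (\ref{forward}) started from $x_j=x$. Put
\begin{align*}
T_t(x)=\sum_pB_t(x,p)f(z_{t-1,p},x),\qquad T_j(x)=\sum_pB_j(x,p)T_{j-1}(z_{j-1,p})\quad(j>t).
\end{align*}
By Dobrushin's bound, ${\rm osc}\,T_j\leq C\varrho^{|j-t|}$ for some $\varrho<1$. Let
\begin{align*}
R_j=\frac{\sum_i\beta_j(z_{j,i})T_j(z_{j,i})}{\sum_i\beta_j(z_{j,i})}.
\end{align*}
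Then $R_0=E_{\mathbb{Q}}f(x_{t-1},x_t)$ and $ER_m=Ef(\tilde z_{t-1},\tilde z_t)$.

Condition on the positions before step $j$. Then $T_j$ is fixed, and the $z_{j,i}$ are independent with a common law $\Phi$. The definitions give $\Phi(\beta_jT_j)=R_{j-1}\Phi(\beta_j)$. So $R_j-R_{j-1}=U/W$, where $U$ and $W$ are the sample means of $\beta_j(T_j-R_{j-1})/\Phi(\beta_j)$ and $\beta_j/\Phi(\beta_j)$. Conditionally, $U$ has mean zero and variance at most $C({\rm osc}\,T_j)^2/N$. Similarly, $W\geq c$ has mean one and variance at most $C/N$. Therefore
\begin{align*}
|E(R_j-R_{j-1})|=|E(U(1-W)/W)|\leq C\varrho^{|j-t|}/N .
\end{align*}
Summation over $j$ proves the lemma.
\end{proof}

\section*{Appendix 2}

This appendix proves Lemma \ref{lemF}. We use three standard facts. First, on a cube, $\|f\|_{C^p}\leq C_p\|f\|_{C^0}^{1/2}\|f\|_{C^{2p}}^{1/2}$ (the Landau--Kolmogorov interpolation inequality). Second, the Hilbert space $H=W^{p,2}({\cal B})$ embeds continuously in $C^2({\cal B})$ for an integer $p>2+k/2$. Third, if a martingale in a separable Hilbert space starts at zero and has increments of norm at most $b$, then the maximum of its norm over $m$ steps exceeds $z$ with probability at most $2\exp(-z^2/(2mb^2))$ \cite[Theorem 3.5]{pinelis}.

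\begin{proof}[\rm\bf Proof of Lemma \ref{lemF}]
By (\ref{expfam}) and Assumptions \ref{a2}, \ref{a3}, the kernels $ge^{\langle\lambda,s\rangle}$ are bounded above and away from zero, uniformly in $\lambda\in{\cal B}$. For $u<v$, let $\varphi_{u,v}=\ell_{u,v}-\ell_{u,v-1}$. Then $\exp\varphi_{u,v}(\lambda,x)$ is the expectation of a function of $x_{v-1}$, with values in $[c,C]$, under a chain of the form (\ref{forward}) started from $x_u=x$. Neither this function nor the transition kernels depend on $u$. Hence Dobrushin's bound shows that, for $u'\in\{u-1,u\}$, the difference $\varphi_{u,v}(\lambda,x)-\varphi_{u',v}(\lambda,x')$ is exponentially small in $v-u$, uniformly in $\lambda$, $x$, $x'$ and the data.

The derivatives of $\ell_{u,v}$ in $\lambda$ are cumulants of a vector bounded by $C(v-u)$. So $\|\ell_{u,v}(\cdot,x)\|_{C^p}\leq C_p(v-u)^p$ for $p\geq1$. By interpolation, there is $\varrho<1$ such that, for every $p$,
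\begin{align}\label{forget}
\|\varphi_{u,v}(\cdot,x)-\varphi_{u',v}(\cdot,x')\|_{C^p}\leq C_p\varrho^{v-u},\qquad u'\in\{u-1,u\}.
\end{align}

Put $D_{w,1}=\varphi_{w-1,w}(\cdot,x_0)$, and $D_{w,j}=\varphi_{w-j,w}(\cdot,x_0)-\varphi_{w-j+1,w}(\cdot,x_0)$ for $2\leq j\leq w$. Each $D_{w,j}$ is a function of $Y_{w-j+1:w}$, with $C^p$ norm at most $C_p\varrho^j$. Let $\bar D_j$ be its mean under the stationary law of $V$, and let $F=\sum_j\bar D_j$. Then $F$ is smooth. Since $\ell_{u,v}=\sum_{w=u+1}^v\varphi_{u,w}$, (\ref{forget}) gives
\begin{align}\label{expansion}
\Big\|\ell_{u,v}(\cdot,x)-(v-u)F-\sum_{j\geq1}\sum_{w=u+j}^v(D_{w,j}-\bar D_j)\Big\|_H\leq C .
\end{align}

Fix $t$ and $j$. Let $\zeta_w=D_{w,j}-\bar D_j$ for $w\geq t+j$, and $\zeta_w=0$ otherwise. By uniform ergodicity, $\|E(\zeta_{w+i}|V_{0:w})\|_H\leq C\varrho^j\varrho_0^{(i-j)^+}$ for some $\varrho_0<1$. Hence the solution $R_w=\sum_{i\geq1}E(\zeta_{w+i}|V_{0:w})$ of the associated Poisson equation has norm at most $Cj\varrho^j$. The variables $\zeta_w+R_w-R_{w-1}$ are martingale differences with a bound of the same form. Put
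\begin{align*}
W_j=m^{-1/2}\max_{t<v\leq t+m}\Big\|\sum_{w=t+1}^v\zeta_w\Big\|_H .
\end{align*}
By the martingale inequality above, the sub-Gaussian (Orlicz) norm of $W_j$, given $V_{0:t}$, is at most $Cj\varrho^j$.

Let $\Xi_{t,m}=C(1+\sum_jW_j)$ with $C$ large. The triangle inequality for the Orlicz norm gives (\ref{F2}). The embedding of $H$ and (\ref{expansion}) give (\ref{F1}). Finally, $F$ is convex, because it is the limit of the convex functions $n^{-1}E\,\ell_{0,n}(\cdot,x_0)$.
\end{proof}

\end{document}
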